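\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\depth}{depth}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkM}{\mathfrak M}
\newcommand{\fkN}{\mathfrak N}
\newcommand{\R}{\mathcal R}
\newcommand{\rH}{\mathrm H}
\newcommand{\rr}{\mathrm r}
\newcommand{\e}{\mathrm e}

\title[Gorenstein Rees algebras via top local cohomology]
{Gorenstein Rees algebras of powers of parameter ideals via top local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goto and Iai characterized the parameter ideals $\q$ whose Rees algebra
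$\R(\q^d)$ is Gorenstein, in a local ring of dimension $d\ge 2$ whose lower
local cohomology has finite length and is confined to degree one. We give a
short proof of their theorem. We describe the top local cohomology module of
$\R(\q^d)$ by \v Cech classes of the base ring, and read off both directions of
the criterion from this description. The proof uses no canonical modules, no
standard systems of parameters, and no induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

All rings below are commutative with identity. We fix a Noetherian local ring
$(A,\m)$ of dimension $d$, a system of parameters $a_1,\dots,a_d$, and the
ideal $\q$ that it generates. The Rees algebra of an ideal $I$ is the subring
$\R(I)=A[It]$ of the polynomial ring $A[t]$.

A Rees algebra can be much better than its base ring. Kawasaki \cite{K}
determined which local rings admit a Cohen--Macaulay Rees algebra, but less is
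known about Gorenstein Rees algebras over rings that are not Cohen--Macaulay.
Goto and Iai \cite{GI} found an exact criterion for $\R(\q^d)$, and our aim is
to prove it by a short direct argument.

We write $\ell_A$ for length, $\e_I$ for multiplicity with respect to an
$\m$-primary ideal $I$, and $\rH^i_\m$ for local cohomology. The type of a
nonzero finitely generated module $M$ of depth $s$ is
$\rr_A(M)=\ell_A(\Ext^s_A(A/\m,M))$; it is also the length of the socle of
$\rH^s_\m(M)$. Set
$$\fkc=(0):_A\rH^1_\m(A).$$

\begin{thm}[Goto--Iai {\cite[Theorem 1.1]{GI}}]\label{main}
Let $d\ge2$. Suppose that $\rH^1_\m(A)$ has finite length and that
$\rH^i_\m(A)$ vanishes for all $i\ne1,d$. The conditions below are equivalent.
\begin{enumerate}
\item[$(1)$] $\R(\q^d)$ is a Gorenstein ring.
\item[$(2)$] $\rH^1_\m(A)$ is nonzero and of type one, and
$$\fkc=\sum_{i=1}^d\big[(a_1,\dots,a_{i-1},a_{i+1},\dots,a_d)A:_Aa_i\big].$$
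\item[$(3)$] $A$ has depth one and type one, $\q$ is a reduction of $\fkc$, and
$\e_\fkc(A)=2\ell_A(A/\fkc)$.
\end{enumerate}
If they hold, then the $(S_2)$-ification $\widetilde A$ is Gorenstein,
$\fkc=\q\widetilde A=A:\widetilde A$, and
$\ell_A(\widetilde A/\fkc)=2\ell_A(A/\fkc)$.
\end{thm}

Here $\widetilde A$ is the least module-finite birational extension of $A$ that
satisfies Serre's condition $(S_2)$ as an $A$-module, and $A:\widetilde A$ is
its conductor.

The model case is the example of Hochster and Roberts \cite{HR}, in which
$A=k[[x^2,x^3,y,xy]]$ and $\q=(x^2,y)$. Shimoda gave a criterion for $d=2$ in a
seminar talk; it is recorded in \cite[Theorem 1.2]{GI}. Endo, Goto, Iai, and
Matsuoka \cite{EGIM} used Theorem \ref{main} to construct many examples. For
general Cohen--Macaulay Rees algebras, there are Gorenstein criteria in terms of
the canonical module of the associated graded ring \cite{TVZ} and of the
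extended Rees algebra \cite{I}.

The only earlier proof of Theorem \ref{main} that we know is the original one.
It relies on standard systems of parameters and on Trung's results \cite{T}
about their blow-up algebras. It constructs and compares canonical filtrations,
in the sense going back to \cite{HSV}, for $A$ and for $\widetilde A$.
Sufficiency is then proved by induction on $d$, with a separate argument for
$d=2$.

We work instead with the \v Cech class $\eta\in\rH^d_\m(A)$ of
$1/(a_1\cdots a_d)$. The highest graded component of the top local cohomology
module $L$ of $\R(\q^d)$ is $\rH^d_\m(A)/A\eta$. If $\R(\q^d)$ is Gorenstein,
this component is the injective hull of $A/\m$. It follows that $\rH^1_\m(A)$ is
the Matlis dual of $A\eta$, which gives (2). Conversely, if
$\fkc=\q\widetilde A$, then the whole socle of $L$ lies in
$\widetilde A\eta/A\eta\cong\rH^1_\m(A)$. This gives sufficiency and a little
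more: whenever $\fkc=\q\widetilde A$, the ring $\R(\q^d)$ is Cohen--Macaulay and
has the same type as $A$ (Proposition \ref{type}).

Besides the basic theory of local cohomology, Matlis duality, multiplicities,
and Gorenstein rings \cite{BH}, we use two classical facts.
\begin{enumerate}
\item[(F1)] If an ideal $I$ of a ring $C$ is generated by a regular sequence,
then $\R(I)/I\R(I)$ is the polynomial ring over $C/I$ on the initial forms of
that sequence (Rees; see \cite[Theorem 1.1.8]{BH}). If moreover $C$ is a
Cohen--Macaulay local ring, then $\R(I)$ is Cohen--Macaulay (Barshay \cite{B}).
\item[(F2)] A Noetherian $\mathbb N$-graded ring whose part of degree zero is
local is Cohen--Macaulay, or Gorenstein, if and only if its localization at the
graded maximal ideal is (see \cite[Exercises 2.1.27 and 3.6.20]{BH}).
\end{enumerate}
No result of \cite{GI} is assumed. Where a step follows that paper or other
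earlier work, we say so.

Section 2 restates conditions (2) and (3) in terms of $\widetilde A$. Section 3
contains an elementary computation with \v Cech classes, and Section 4 applies
it to the Rees algebra. Section 5 completes the proof and ends with an example.

\section{The $(S_2)$-ification and its conductor}

From here on, $A$ satisfies the hypotheses of Theorem \ref{main}. We abbreviate
$H=\rH^1_\m(A)$. Let $E$ be the injective hull of $A/\m$, and write
$M^\vee=\Hom_A(M,E)$. Inside the total ring of fractions $Q$ of $A$, consider
the subring
$$B=\bigcup_{n\ge0}\,(A:_Q\m^n).$$
The first lemma is well known; see \cite{GS,G}.

\begin{lem}\label{B}
We have $B/A\cong H$ and $\rH^d_\m(A)=\rH^d_\m(B)$. Moreover, $B$ is a maximal
Cohen--Macaulay $A$-module and $B=\widetilde A$.
\end{lem}

\begin{proof}
As $\rH^0_\m(A)=0$, the ideal $\m$ contains a unit of $Q$, so $\rH^i_\m(Q)=0$
for all $i$. Every $A$-submodule $C$ of $Q$ therefore satisfies
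$$\rH^0_\m(C)=0\quad\text{and}\quad \rH^1_\m(C)\cong\rH^0_\m(Q/C).$$
Since $B/A=\rH^0_\m(Q/A)$, the cases $C=A$ and $C=B$ give $H\cong B/A$ and
$\rH^1_\m(B)=0$. In particular $B/A$ has finite length, so $B$ is finitely
generated and $\rH^i_\m(A)=\rH^i_\m(B)$ for $i\ge2$. Thus $B$ is maximal
Cohen--Macaulay. If $C$ is any module-finite birational extension satisfying
$(S_2)$, then $\rH^0_\m(Q/C)\cong\rH^1_\m(C)=0$, whence $B\subseteq C$.
\end{proof}

Consequently $\fkc=A:B$ is an ideal of $B$, and $a_1,\dots,a_d$ is a
$B$-regular sequence in any order. Each maximal ideal $\n$ of $B$ contains $\q$,
so $B_\n$ is Cohen--Macaulay of dimension $d$.

The pairing in the next proof is modelled on the classical one for the conductor
of a singular curve \cite[Chapter IV]{S}.

\begin{lem}\label{conductor}
If $H\ne0$ and $\rr_A(H)=1$, then $\ell_A(B/\fkc)=2\ell_A(A/\fkc)$ and $B/\fkc$
is a Gorenstein ring.
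\end{lem}

\begin{proof}
The module $H^\vee$ is cyclic with annihilator $\fkc$. Hence
$\ell_A(B/A)=\ell_A(A/\fkc)$, which gives the equality. Since $B/A$ has a simple
socle, there is an $A$-linear map $\lambda:B\to E$ with kernel $A$. The
$B$-linear map
$$B\to(B/\fkc)^\vee,\qquad b\mapsto\big(\,\overline x\mapsto\lambda(bx)\,\big)$$
has kernel $A:B=\fkc$. Comparing lengths, we get $B/\fkc\cong(B/\fkc)^\vee$. So
the Artinian ring $B/\fkc$ is self-injective.
\end{proof}

We now replace (2) and (3) by a single condition. The length count is that of
\cite[Proposition 2.13]{GI}. The condition appears, together with the assumption
that $B$ is Gorenstein, in \cite[Theorem 4.1]{EGIM}.

\begin{prop}\label{star}
Each of the conditions $(2)$ and $(3)$ in Theorem \ref{main} is equivalent to
\begin{equation}\tag{$*$}
H\ne0,\qquad \rr_A(H)=1,\qquad\text{and}\qquad \fkc=\q B.
\end{equation}
\end{prop}

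\begin{proof}
We have $H\ne0$ exactly when $\depth A=1$, and then $\rr_A(A)=\rr_A(H)$. Thus
all three conditions require that $H\neq0$ and $\rr_A(H)=1$. All three also
imply $\q\subseteq\fkc$; for (2) this is because $d\ge2$. We may therefore
assume these properties, and then $\q B\subseteq\fkc\subseteq A$.

For $j\ne i$ we have
$$a_jB\ \subseteq\ (a_1,\dots,a_{i-1},a_{i+1},\dots,a_d)A:_Aa_i\ \subseteq\ \q B.$$
The first inclusion holds because $a_ia_jB\subseteq a_jA$, and the second
because the parameters form a $B$-regular sequence. So the sum in (2) equals
$\q B$, and (2) is equivalent to $(*)$.

If $\fkc=\q B$, then $\fkc^2=\q\fkc$, so $\q$ is a reduction of $\fkc$. Whenever
$\q$ is a reduction of $\fkc$, Lemmas \ref{B} and \ref{conductor} give
$$\e_\fkc(A)=\e_\q(A)=\e_\q(B)=\ell_A(B/\q B)=2\ell_A(A/\fkc)+\ell_A(\fkc/\q B).$$
Hence (3) is equivalent to $(*)$.
\end{proof}

\section{A filtration by \v Cech classes}

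Let $W=\rH^d_\m(A)=\rH^d_\m(B)$, computed from the \v Cech complex on
$a_1,\dots,a_d$. For $\alpha\in\mathbb N^d$, put $|\alpha|=\sum\alpha_i$,
$a^\alpha=\prod a_i^{\alpha_i}$, and
$$\eta_\alpha=\left[\frac1{a_1^{\alpha_1+1}\cdots a_d^{\alpha_d+1}}\right]\in W,
\qquad \eta=\eta_{(0,\dots,0)}.$$
These classes generate $W$ over $A$. Multiplication by $a_i$ lowers $\alpha_i$
by one if $\alpha_i>0$, and kills $\eta_\alpha$ if $\alpha_i=0$. Define
$$V_n=\sum_{|\alpha|=n}A\eta_\alpha\qquad(n\in\mathbb Z),$$
so that $V_0=A\eta$ and $V_n=0$ for $n<0$. The multiplication rule shows that
\begin{equation}\label{filt}\tag{a}
V_{n-1}=\q V_n\subseteq V_n\qquad\text{and}\qquad W=\bigcup_nV_n.
\end{equation}
It also lets us extract coefficients: for $b_\alpha\in B$ and $|\beta|=n$,
\begin{equation}\label{coef}\tag{b}
a^\beta\sum_{|\alpha|=n}b_\alpha\eta_\alpha=b_\beta\eta.
\end{equation}
Finally, $W=\varinjlim B/(a_1^k,\dots,a_d^k)B$, and the transition maps are
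injective because $a_1,\dots,a_d$ is $B$-regular. Hence
\begin{equation}\label{ann}\tag{c}
(0):_B\eta=\q B.
\end{equation}
In particular $\eta\ne0$.

\begin{lem}\label{key}
Let $n\ge0$.
\begin{enumerate}
\item[$(1)$] $(0):_W\q^{n+1}=BV_n$.
\item[$(2)$] If $\q B\subseteq A$, then $A\eta:_W\q^n=V_n$.
\item[$(3)$] If $\fkc=\q B$, then $\Soc_A(W/A\eta)\cong\Soc_AH$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2), the inclusion $\supseteq$ follows from \eqref{filt}.

(1) Let $\q^{n+1}w=0$. Take the least $k\ge n$ with $w\in BV_k$, and write
$w=\sum_{|\alpha|=k}b_\alpha\eta_\alpha$. If $k>n$, then \eqref{coef} and
\eqref{ann} put every $b_\alpha$ in $\q B$. Then $w\in\q BV_k=BV_{k-1}$,
contrary to the choice of $k$.

(2) Let $\q^nw\subseteq A\eta$. Then $\q^{n+1}w=0$, so
$w=\sum_{|\alpha|=n}b_\alpha\eta_\alpha$ with $b_\alpha\in B$ by (1). By
\eqref{coef} we have $b_\alpha\eta\in A\eta$, so $b_\alpha\in A+\q B=A$ by
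\eqref{ann}.

(3) Let $\m w\subseteq A\eta$ and $x\in\q$, and write $xw=y\eta$ with $y\in A$.
Since $\q B$ is a proper ideal of $A$, we have $xB\subseteq\m$, and so
$yB\eta=xBw\subseteq A\eta$. By \eqref{ann}, $yB\subseteq A+\q B=A$. Thus
$y\in\fkc=\q B$, that is, $xw=0$. Now (1) gives $w\in B\eta$. So $W/A\eta$ has
the same socle as its submodule $B\eta/A\eta$, which is isomorphic to
$B/A\cong H$ by \eqref{ann}.
\end{proof}

\section{Local cohomology of the Rees algebra $\R(\q^d)$}

Put $R=\R(\q)$, and identify $\R(\q^d)$ with its Veronese subring
$T=A[\q^dt^d]$. Degrees always refer to $t$. Let $\fkM$ and $\fkN$ be the graded
maximal ideals of $R$ and $T$; both have height $d+1$. We have
$\sqrt{\fkN R}=\fkM$, and $R$ splits as a $T$-module according to degrees modulo
$d$. Hence
\begin{equation}\label{ver}\tag{d}
\rH^i_\fkN(T)=\bigoplus_{n\in\mathbb Z}\,[\rH^i_\fkM(R)]_{dn}
\qquad\text{for all }i.
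\end{equation}

Let $L=\rH^{d+1}_\fkN(T)$. We first describe $L$, with no condition on the
parameter ideal $\q$. The exact sequence of local cohomology in the proof is a
form of the Sancho de Salas sequence (see \cite{L}). Descriptions of this kind
have been used to study $F$-rational Rees algebras \cite{HWY,KK}.

\begin{prop}\label{top}
There is an isomorphism of graded $T$-modules
$$L\cong\bigoplus_{n\ge0}\,(W/V_{dn})\,t^{-d(n+1)},$$
where the right side is regarded as a quotient of $W[t^d,t^{-d}]$.
\end{prop}

\begin{proof}
Put $R'=R[t^{-1}]$. Since $R'\cap A[t]=R$ and $R'+A[t]=A[t,t^{-1}]$, there is an
exact sequence of graded $R$-modules
$$0\to R\to R'\oplus A[t]\to A[t,t^{-1}]\to0.$$
Up to radical, $\fkM A[t]$ is generated by $a_1,\dots,a_d$. Likewise $\fkM R'$
is generated up to radical by $a_1t,\dots,a_dt$, because $a_i=t^{-1}\cdot a_it$.
So $\rH^{d+1}_\fkM$ vanishes on the middle term, and we obtain an exact sequence
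$$\rH^d_\fkM(R')\oplus W[t]\to W[t,t^{-1}]\to\rH^{d+1}_\fkM(R)\to0,$$
in which $W[t]$ is mapped by the inclusion.

The $R'$-module $\rH^d_\fkM(R')$ is generated by the \v Cech classes of the
fractions $1/\prod_i(a_it)^{\alpha_i+1}$. As $t$ is a unit of $A[t,t^{-1}]$, the
\v Cech complexes of this ring on $a_1t,\dots,a_dt$ and on $a_1,\dots,a_d$
coincide. These classes are therefore mapped to the elements
$\eta_\alpha t^{-|\alpha|-d}$. By \eqref{filt}, the $A$-span
$\bigoplus_nV_nt^{-n-d}$ of those elements is stable under $t^{-1}$ and under
each $a_it$, so it is the image of $\rH^d_\fkM(R')$. Thus
$$\rH^{d+1}_\fkM(R)\cong\bigoplus_{n\ge1}\,(W/V_{n-d})\,t^{-n},$$
and \eqref{ver} finishes the proof.
\end{proof}

The next lemma also follows from \cite[Theorem 6.2]{T}, but a direct proof is
short. The description of $S/R$ in it is a special case of
\cite[Corollary 2.17]{GI}.

\begin{lem}\label{CM}
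If $\q B\subseteq A$, then $T$ is Cohen--Macaulay.
\end{lem}

\begin{proof}
Let $S=B[\q t]$. Apply (F1) to $B_\n$ for each maximal ideal $\n$ of $B$. It
shows that $S$ has depth $d+1$ at every maximal ideal over $\fkM$, so
$\rH^i_\fkM(S)=0$ for $i\le d$. Also by (F1),
$S/\q S=(B/\q B)[X_1,\dots,X_d]$, where $X_i$ is the class of $a_it$. The
hypothesis gives $\q S\subseteq R$, and $R/\q S$ is the subring
$(A/\q B)[X_1,\dots,X_d]$. Hence
$$S/R\cong H[X_1,\dots,X_d].$$
The elements $a_it\in\fkM$ act on this module as the variables, so
$\rH^i_\fkM(S/R)=0$ for $i<d$. It follows that $\rH^i_\fkM(R)=0$ for $i\le d$.
Now use \eqref{ver} and (F2).
\end{proof}

\begin{prop}\label{type}
If $\fkc=\q B$, then $T_\fkN$ is a Cohen--Macaulay ring of type $\rr_A(H)$.
\end{prop}

\begin{proof}
Note that $H\ne0$, since $1\notin\q B$. By Lemma \ref{CM}, $T_\fkN$ is
Cohen--Macaulay, so its type is the length of the graded module $(0):_L\fkN$. In
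the notation of Proposition \ref{top}, let $\overline w\,t^{-d(n+1)}$ be an
element of this module with $n\ge1$. It is killed by $\q^{dn}t^{dn}$, which says
that $\q^{dn}w\subseteq V_0=A\eta$. Then $w\in V_{dn}$ by Lemma \ref{key}(2), so
the element is zero. Hence $(0):_L\fkN$ lies in the highest component
$L_{-d}=W/A\eta$. That component is killed by $T_+$, so Lemma \ref{key}(3) gives
\[
(0):_L\fkN=\Soc_A(W/A\eta)\cong\Soc_AH.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

The argument for necessity embeds $\widehat A$ in $W^\vee$ and identifies the
cokernel with $H$. This idea is taken from \cite[Lemmas 4.1 and 4.2]{GI}; here
Proposition \ref{top} supplies the cokernel explicitly.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{star}, it suffices to show that (1) is equivalent to $(*)$
and that $(*)$ implies the final assertions.

Assume $(*)$. Then $T_\fkN$ is Cohen--Macaulay of type one by Proposition
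\ref{type}, so $T$ is Gorenstein by (F2). We have $\widetilde A=B$ and
$\q B=\fkc=A:B$. Lemma \ref{conductor} gives the equality of lengths and shows
that $B/\q B$ is Gorenstein. Since $a_1,\dots,a_d$ is a regular sequence in the
Jacobson radical of $B$, the ring $B$ is Gorenstein as well.

Conversely, assume that $T$ is Gorenstein. Then $L$ is the injective hull of
$T/\fkN$. As $T/T_+=A$, we get $(0):_LT_+\cong E$. This indecomposable
$A$-module is the direct sum of its graded components, and one of them is
$L_{-d}=W/A\eta$. That component is nonzero, because $\q\eta=0$ while $\q W$
contains $\eta\ne0$. Hence $W/A\eta\cong E$. Dualizing
$0\to A\eta\to W\to E\to0$ gives an exact sequence
\begin{equation}\label{dual}\tag{e}
0\to\widehat A\to W^\vee\to(A\eta)^\vee\to0.
\end{equation}

Since $B$ is maximal Cohen--Macaulay, multiplication by $a_1$ is surjective on
$W=\rH^d_\m(B)$ with kernel $\rH^{d-1}_\m(B/a_1B)$, and multiplication by $a_2$
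is surjective on that kernel. Dually, $a_1,a_2$ is a regular sequence on
$W^\vee$, so $\rH^0_\m(W^\vee)=\rH^1_\m(W^\vee)=0$. As $A\eta$ has finite
length, \eqref{dual} yields
$$(A\eta)^\vee\cong\rH^1_\m(\widehat A)\cong H.$$
Thus $H$ is the Matlis dual of the nonzero cyclic module $A\eta$. So $H\ne0$ and
$\rr_A(H)=1$, and \eqref{ann} gives $\fkc=(0):_A\eta=\q B\cap A$. In particular
$\q\subseteq\fkc\subseteq\q B$. Since $\fkc$ is an ideal of $B$, we conclude
that $\fkc=\q B$. This proves $(*)$.
\end{proof}

We finish by applying Proposition \ref{type} to idealizations. The case where
$C$ is Gorenstein is \cite[Example 5.1]{GI}.

\begin{ex}
Let $I$ be a parameter ideal of a Cohen--Macaulay local ring $C$ of dimension
$d\ge2$. Put $A=C\ltimes I$ and $\q=IA$. Then $\R(\q^d)$ is Cohen--Macaulay, of
type $\rr_C(C)$ at its graded maximal ideal. In particular, it is Gorenstein if
and only if $C$ is.
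\end{ex}

\begin{proof}
The ring $C\ltimes C$ is a birational extension of $A$ and a maximal
Cohen--Macaulay $A$-module, and $(C\ltimes C)/A\cong C/I$ has finite length. So
$A$ satisfies our hypotheses, with $B=C\ltimes C$ and $H\cong C/I$. Hence
$\fkc=I\times I=\q B$ and $\rr_A(H)=\rr_C(C/I)=\rr_C(C)$. Proposition \ref{type}
and (F2) now apply.
\end{proof}

\end{document}
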